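\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\TT}{\mathrm T}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\otheta}{\overline\theta}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\Forms}{\mathcal S}
\newcommand{\Biv}{\mathcal P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\title[Momentum duality as inversion]
{Quasi Hamiltonian structures, quasi Poisson structures, and
momentum duality as inversion of a bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D17; Secondary 53D20, 53D30}
\keywords{Quasi Hamiltonian structure, quasi Poisson structure,
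group valued momentum mapping, momentum duality}

\begin{document}

\begin{abstract}
Consider a Lie group $G$ with a non-degenerate $\Ad$-invariant symmetric
bilinear form on its Lie algebra, a $G$-manifold $M$, and an equivariant map
$\Phi\colon M\to G$. We give an elementary proof of the momentum duality
theorem: the suitably non-degenerate invariant $2$-forms and bivector fields
having $\Phi$ as momentum mapping are in explicit bijective correspondence,
and this correspondence matches quasi Hamiltonian structures with quasi
Poisson structures. Once a symmetric term is added to each of the two tensors,
they become inverse to each other. The classical calculation that relates the
closedness of a symplectic form to the Jacobi identity then carries over.
The argument uses neither Dirac structures nor the exponential mapping, and it
is the same in the smooth, analytic, and algebraic settings.
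\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a Lie group $G$ whose Lie algebra $\g$ carries a non-degenerate
$\Ad$-invariant symmetric bilinear form~$\bullet$. There are two theories of
$G$-valued momentum mappings, one built on a $2$-form $\sigma$ and the other
on a bivector field $P$. The purpose of this note is to prove their
equivalence, in the non-degenerate case, directly from the definitions.

The paper \cite{AMM} introduces quasi Hamiltonian structures. The paper
\cite{AKSM} develops quasi Poisson structures and establishes the equivalence
for compact $G$ and positive definite~$\bullet$, by means of exponentiation
and cross-sections \cite[Theorem 10.3]{AKSM}. The papers \cite{BCWZ},
\cite{BC05}, \cite{ABM} express the two kinds of structure in terms of twisted
Dirac structures and thereby remove the compactness hypothesis, and
\cite{BC09}, \cite{BIS}, \cite{MT} develop this point of view for Manin pairs.
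The paper \cite{VdB} proves a non-commutative analogue. We prove the
equivalence in the form of the {\em momentum duality theorem\/} of Huebschmann
\cite[Theorem 7.9]{Hue}. That theorem allows for an arbitrary group,
characterizes the correspondence by explicit identities, and applies to
tensors that are not subject to any integrability condition. Its proof in
\cite{Hue} rests on the Dirac theoretic results just mentioned.

The difficulty is that $\sigma$ and $P$ need not be invertible. On the
conjugacy class of traceless matrices in $\mathrm{SU}(2)$, for example, both
are zero. We get around this as follows. Let $M$ be a $G$-manifold, let
$a\colon M\times\g\to\TT M$ be the infinitesimal action, and let
$\theta\colon \TT M\to M\times\g$ be the pullback of the left invariant
Maurer--Cartan form under an equivariant map $\Phi\colon M\to G$.
Give up skew-symmetry and set
\begin{equation}\label{BQ}
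B=\sigma^\flat+\tfrac12\theta^*\theta\colon \TT M\to\TT^*M,
\qquad
Q=P^\sharp+\tfrac12 aa^*\colon \TT^*M\to\TT M .
\end{equation}
The momentum properties of $\Phi$ for $\sigma$ and for $P$ then amount to the
commutativity of the respective triangles
\[
\xymatrix{
& M\times\g \ar[dl]_{a}\ar[dr]^{\theta^*} & \\
\TT M \ar[rr]_{B} && \TT^*M
}
\qquad\qquad
\xymatrix{
& M\times\g \ar[dl]_{a}\ar[dr]^{\theta^*} & \\
\TT M && \TT^*M , \ar[ll]^{Q}
}
\]
non-degeneracy amounts to the invertibility of the horizontal arrows, and
momentum duality is the relation
\[
Q=B^{-1}.
\]
Furthermore, the vector fields $Q^*df$ span $\TT M$, which the vector fields
$P^\sharp df$ in general do not. Evaluating $d\sigma$ on three of them settles
the question of integrability, in both directions at once.

The morphism $Q$ and the properties of it recorded in
Proposition~\ref{propQ} are due to Li-Bland and \v Severa
\cite[Theorems 1--3]{LS11}; see also \cite{Sev}. What we add is the companion
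morphism $B$, the description of momentum duality as inversion, and the
resulting proof.

Section~\ref{prelim} fixes notation. Sections~\ref{qh} and~\ref{qp} recall
the definitions and rewrite them in terms of $B$ and $Q$.
Section~\ref{duality} states and proves the momentum duality theorem,
Theorem~\ref{main}. Section~\ref{schol} compares the argument with its
predecessors. The proof does not invoke any result from the papers cited.

\section{Preliminaries}\label{prelim}

Manifolds are smooth, or real or complex analytic, or non-singular affine
varieties over a field of characteristic zero. Groups, maps, and tensors
belong to the same category, and functions may be defined only locally.
The group $G$ need not be compact, connected, or reductive, and $\bullet$
need not be definite. We identify $\g^*$ with $\g$ by means of~$\bullet$.
Thus the symmetric $2$-tensor in $\g\otimes\g$ relative to which we take quasi
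Poisson structures is the inverse of~$\bullet$, and the isomorphisms between
$\g$ and $\g^*$ that occur in the formulas of \cite{Hue} become the identity.
Juxtaposition of morphisms of vector bundles on $M$ means composition, and an
asterisk means transpose.

Fix a left $G$-manifold $M$ and a map $\Phi\colon M\to G$, equivariant with
respect to conjugation. For $x\in\g$, the fundamental vector field $x_M=a(x)$
has at the point $q$ the value $\frac d{ds}\big|_{s=0}\exp(-sx)q$, the image
of $-x$ under the derivative of the orbit map. With this sign,
$[x_M,y_M]=[x,y]_M$.

Let $\TT_\Phi G$ be the pullback of $\TT G$ to $M$, let
$d\Phi\colon\TT M\to\TT_\Phi G$ be the derivative of $\Phi$, and let
$L,R\colon M\times\g\to\TT_\Phi G$ be the trivializations by left and right
translation. Put
\[
A=R^{-1}L=\Ad_\Phi,\qquad
\theta=L^{-1}d\Phi,\qquad
\otheta=R^{-1}d\Phi=A\theta .
\]
The invariance of $\bullet$ gives $A^*=A^{-1}$. The equivariance of $\Phi$
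gives $(d\Phi)a=L-R$, that is, $\theta a=\Id-A^{-1}$. Hence
\begin{equation}\label{basic}
\theta^*\theta a=\theta^*-\otheta^*,\qquad aa^*\theta^*=a(\Id-A).
\end{equation}
The morphisms $a$ and $\theta$ are equivariant for the adjoint action on
$\g$, and so the symmetric morphisms $\theta^*\theta$ and $aa^*$ are
equivariant as well.

For vector fields $X,Y,Z$ on $M$, the Maurer--Cartan equation reads
\begin{equation}\label{MC}
\theta[X,Y]=X(\theta Y)-Y(\theta X)+[\theta X,\theta Y].
\end{equation}
The Cartan form $\lambda=\frac1{12}[\omega,\omega]\bullet\omega$, where
$\omega$ is the left invariant Maurer--Cartan form of $G$, pulls back to
\begin{equation}\label{cartan}
(\Phi^*\lambda)(X,Y,Z)=\tfrac12[\theta X,\theta Y]\bullet\theta Z .
\end{equation}

\section{Quasi Hamiltonian structures}\label{qh}

For a $2$-form $\sigma$ on $M$, write $\sigma^\flat X=\sigma(X,\,\cdot\,)$.
The map $\Phi$ is a {\em momentum mapping for\/} $\sigma$ when
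$\sigma(x_M,\,\cdot\,)=\frac12x\bullet(\theta+\otheta)$ for all $x\in\g$,
that is, when
\begin{equation}\label{moms}
\sigma^\flat a=\tfrac12(\theta^*+\otheta^*).
\end{equation}
The form $\sigma$ is {\em $\Phi$-non-degenerate\/} when
$(d\Phi)^*+\sigma^\flat\colon\TT^*_\Phi G\oplus\TT M\to\TT^*M$ is an
epimorphism, and {\em $\Phi$-quasi closed\/} when $d\sigma=\Phi^*\lambda$.

Let $\Forms$ be the set of $G$-invariant $\Phi$-non-degenerate $2$-forms
having $\Phi$ as momentum mapping. The pair $(\sigma,\Phi)$ is a
{\em quasi Hamiltonian structure\/} when $\sigma$ lies in $\Forms$ and is
$\Phi$-quasi closed.

\begin{prop}\label{propB}
The assignment $\sigma\mapsto B=\sigma^\flat+\frac12\theta^*\theta$ identifies
$\Forms$ with the set of equivariant isomorphisms $B\colon\TT M\to\TT^*M$
such that
\begin{equation}\label{condB}
Ba=\theta^*,\qquad B+B^*=\theta^*\theta .
\end{equation}
\end{prop}

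\begin{proof}
The assignment identifies the invariant $2$-forms with the equivariant
morphisms $B$ such that $B+B^*=\theta^*\theta$. By \eqref{basic},
$Ba=\sigma^\flat a+\frac12(\theta^*-\otheta^*)$, so \eqref{moms} is equivalent
to $Ba=\theta^*$. When this holds, the image of $B$ contains that of
$\theta^*$ and therefore equals the sum of the images of $\sigma^\flat$ and
$\theta^*$. Since $\theta^*$ and $(d\Phi)^*$ have the same image, $\sigma$ is
then $\Phi$-non-degenerate if and only if $B$ is an epimorphism or, the ranks
being equal, an isomorphism.
\end{proof}

\section{Quasi Poisson structures}\label{qp}

For a bivector field $P$ on $M$, write $P^\sharp\beta=P(\beta,\,\cdot\,)$ and
$\{f,g\}=P(df,dg)$. The map $\Phi$ is a {\em momentum mapping for\/} $P$ when
$P^\sharp(d\Phi)^*=\frac12a(L^*+R^*)$. Composing on the right with
$(L^{-1})^*$ and using $(L^{-1}R)^*=A$, we obtain the equivalent condition
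\begin{equation}\label{momP}
P^\sharp\theta^*=\tfrac12a(\Id+A).
\end{equation}
The field $P$ is {\em quasi non-degenerate\/} when
$a+P^\sharp\colon(M\times\g)\oplus\TT^*M\to\TT M$ is an epimorphism.

For a function $f$, let $\xi_f=a^*df$. This is the $\g$-valued function
determined by
\begin{equation}\label{xi}
x\bullet\xi_f=x_Mf,\qquad x\in\g .
\end{equation}
An invariant bivector field $P$ is {\em quasi Poisson\/} when its Schouten
square is the image of the Cartan element under the action. Evaluated on
functions $f,g,h$, this is the {\em quasi Jacobi identity\/}
\begin{equation}\label{qJ}
\cyc\{f,\{g,h\}\}=\tfrac14[\xi_f,\xi_g]\bullet\xi_h ,
\end{equation}
the sum being over the three cyclic permutations of $(f,g,h)$.

\begin{rema}
Identity \eqref{qJ} is the equation $[P,P]=\phi_M$ of \cite{AKSM}, with
$\phi(x,y,z)=\frac12[x,y]\bullet z$ and
$[P,P](df,dg,dh)=2\cyc\{f,\{g,h\}\}$; cf.\ \cite[Sections 2 and 3]{LS15}.
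Conventions for signs and numerical factors vary. In
\cite[Subsections 5.1 and 5.2]{Hue}, the Cartan element is $-\phi$, and the
cyclic sum is written with the opposite sign as well. The notion meant is the
same: \cite[Subsection 5.3]{Hue} identifies it with that of \cite{AKSM} and has
the same basic example, the bivector field $\frac12\sum_j e_j^R\wedge (e^j)^L$
on $G$ for dual bases $(e_j)$ and $(e^j)$ of $\g$. This example fixes the
constant in \eqref{qJ}.
\end{rema}

Let $\Biv$ be the set of $G$-invariant quasi non-degenerate bivector fields
having $\Phi$ as momentum mapping. The pair $(P,\Phi)$ is a
{\em non-degenerate Hamiltonian quasi Poisson structure\/} when $P$ lies in
$\Biv$ and satisfies \eqref{qJ}. The following is in essence contained in
\cite[Theorems 2 and 3]{LS11}; it does not depend on \eqref{qJ}.

\begin{prop}\label{propQ}
The assignment $P\mapsto Q=P^\sharp+\frac12aa^*$ identifies $\Biv$ with the
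set of equivariant isomorphisms $Q\colon\TT^*M\to\TT M$ such that
\begin{equation}\label{condQ}
Q\theta^*=a,\qquad Q+Q^*=aa^* .
\end{equation}
\end{prop}

\begin{proof}
The assignment identifies the invariant bivector fields with the equivariant
morphisms $Q$ such that $Q+Q^*=aa^*$. By \eqref{basic},
$Q\theta^*=P^\sharp\theta^*+\frac12a(\Id-A)$, so \eqref{momP} is equivalent to
$Q\theta^*=a$. When this holds, the image of $Q$ contains that of $a$ and
therefore equals the sum of the images of $P^\sharp$ and $a$. Hence $P$ is then
quasi non-degenerate if and only if $Q$ is an isomorphism.
\end{proof}

\section{Momentum duality}\label{duality}

\subsection{The correspondence}

Let
\[
\rho=a(L^{-1}-R^{-1})d\Phi=a(\theta-\otheta)\colon\TT M\longrightarrow\TT M .
\]
The following is \cite[Theorem 7.9]{Hue}, supplemented by the closed formula
\eqref{inverse}.

\begin{thm}\label{main}
The relation
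\begin{equation}\label{inverse}
P^\sharp+\tfrac12aa^*=\bigl(\sigma^\flat+\tfrac12\theta^*\theta\bigr)^{-1}
\end{equation}
defines a bijection $\sigma\leftrightarrow P$ between $\Forms$ and $\Biv$ with
the following properties.
\begin{enumerate}
\item For given $\sigma\in\Forms$, the morphism $P^\sharp$ is the only one that
satisfies, on $\TT^*_\Phi G\oplus\TT M$, the identity
\begin{equation}\label{char1}
P^\sharp\bigl((d\Phi)^*+\sigma^\flat\bigr)
=\tfrac12a(L^*+R^*)+\bigl(\Id-\tfrac14\rho\bigr).
\end{equation}
\item For given $P\in\Biv$, the morphism $\sigma^\flat$ is the only one that
satisfies, on $(M\times\g)\oplus\TT^*M$, the identity
\begin{equation}\label{char2}
\sigma^\flat\bigl(a+P^\sharp\bigr)
=\tfrac12(d\Phi)^*(L^{-1}+R^{-1})^*+\bigl(\Id-\tfrac14\rho^*\bigr).
\end{equation}
\item The form $\sigma$ is $\Phi$-quasi closed if and only if $P$ is quasi
Poisson. In other words, $(\sigma,\Phi)$ is a quasi Hamiltonian structure if
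and only if $(P,\Phi)$ is a non-degenerate Hamiltonian quasi Poisson structure.
\end{enumerate}
\end{thm}

Applying Cramer's rule to \eqref{inverse}, we obtain the following;
cf.\ \cite[Corollary 7.10]{Hue}.

\begin{cor}
Suppose that $G$, the $G$-manifold $M$, and $\Phi$ are complex algebraic, and
let $\sigma$ and $P$ correspond to each other in the complex analytic
category. If one of them is algebraic, so is the other. \qed
\end{cor}

We prove Theorem~\ref{main} in Subsection~\ref{proofmain}, after two
propositions.

\subsection{Inversion}

\begin{prop}\label{inversion}
Relation \eqref{inverse} defines a bijection between $\Forms$ and $\Biv$.
Moreover, $\sigma\in\Forms$ and $P\in\Biv$ correspond to each other if and only
if
\begin{equation}\label{dual}
P^\sharp\sigma^\flat=\Id-\tfrac14\rho .
\end{equation}
\end{prop}

\begin{proof}
Let $B\colon\TT M\to\TT^*M$ and $Q\colon\TT^*M\to\TT M$ be mutually inverse
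equivariant isomorphisms. The conditions $Ba=\theta^*$ and $Q\theta^*=a$ are
equivalent, and when they hold,
\[
Q\,(B+B^*-\theta^*\theta)\,Q^*=Q^*+Q-aa^* .
\]
Thus \eqref{condB} is equivalent to \eqref{condQ}, and
Propositions~\ref{propB} and~\ref{propQ} yield the bijection.

Now take any $\sigma\in\Forms$ and $P\in\Biv$, and define $B$ and $Q$ by
\eqref{BQ}. The transpose of \eqref{moms} is
$a^*\sigma^\flat=-\frac12(\theta+\otheta)$. Since $Q\theta^*=a$,
\[
QB=Q\sigma^\flat+\tfrac12a\theta
=P^\sharp\sigma^\flat-\tfrac14a(\theta+\otheta)+\tfrac12a\theta
=P^\sharp\sigma^\flat+\tfrac14\rho .
\]
Hence \eqref{dual} says that $QB=\Id$.
\end{proof}

\subsection{Quasi closedness vs the quasi Jacobi identity}

\begin{prop}\label{defect}
Let $\sigma\in\Forms$ and $P\in\Biv$ correspond to each other and, for a
function $f$, let $V_f=Q^*df$. Then, for any functions $f,g,h$,
\begin{equation}\label{defectid}
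(d\sigma-\Phi^*\lambda)(V_f,V_g,V_h)
=\tfrac14[\xi_f,\xi_g]\bullet\xi_h-\cyc\{f,\{g,h\}\}.
\end{equation}
\end{prop}

\begin{proof}
Put $t=[\xi_f,\xi_g]\bullet\xi_h$. Since $\bullet$ is invariant, $t$ is
unchanged under cyclic permutations of $(f,g,h)$. Let $D_f$ be the vector field
$a(\xi_f)$, so that $D_fg=\xi_f\bullet\xi_g$. Vector fields, among them
$\{f,\,\cdot\,\}$, act on $\g$-valued functions componentwise.
The identities $Q^*=\frac12aa^*-P^\sharp$, $\theta Q^*=a^*$, and $B^*Q^*=\Id$,
applied to $df$, give
\begin{equation}\label{V}
V_f=\tfrac12D_f-\{f,\,\cdot\,\},\qquad
\theta V_f=\xi_f,\qquad
\sigma(Z,V_f)=Zf-\tfrac12\xi_f\bullet\theta Z
\end{equation}
for every vector field $Z$. In particular,
\[
\sigma(V_g,V_h)=-\{g,h\},\qquad
\cyc[V_g,V_h]f=\cyc V_f(V_gh-V_hg)=-2\cyc V_f\{g,h\}.
\]
The formula for the exterior derivative therefore yields
\begin{equation}\label{dsigma}
\begin{aligned}
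d\sigma(V_f,V_g,V_h)
&=\cyc\Bigl(V_f\,\sigma(V_g,V_h)-\sigma([V_g,V_h],V_f)\Bigr)\\
&=\cyc\Bigl(V_f\{g,h\}+\tfrac12\xi_f\bullet\theta[V_g,V_h]\Bigr)\\
&=-\cyc\{f,\{g,h\}\}
+\tfrac12\cyc\xi_f\bullet\bigl(\xi_{\{g,h\}}+\theta[V_g,V_h]\bigr).
\end{aligned}
\end{equation}

It remains to evaluate the last sum. Since $P$ is invariant, each $x_M$ is a
derivation of the bracket. This fact and the Maurer--Cartan equation \eqref{MC}
give, respectively,
\[
\xi_{\{g,h\}}=\{g,\xi_h\}-\{h,\xi_g\},\qquad
\theta[V_g,V_h]=V_g\xi_h-V_h\xi_g+[\xi_g,\xi_h].
\]
Adding the two and using the first identity in \eqref{V}, we find
\begin{equation}\label{added}
\xi_{\{g,h\}}+\theta[V_g,V_h]=\tfrac12(D_g\xi_h-D_h\xi_g)+[\xi_g,\xi_h].
\end{equation}
Next, for $x,y\in\g$, by \eqref{xi},
\[
x\bullet(y_M\xi_h)-y\bullet(x_M\xi_h)=y_Mx_Mh-x_My_Mh=-[x,y]\bullet\xi_h .
\]
The two outer expressions are bilinear in $x$ and $y$ and do not differentiate
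them. We may thus substitute $\xi_f$ for $x$ and $\xi_g$ for $y$, and we obtain
$\xi_f\bullet D_g\xi_h-\xi_g\bullet D_f\xi_h=-t$.
Since $\cyc\xi_f\bullet D_h\xi_g=\cyc\xi_g\bullet D_f\xi_h$, identity
\eqref{added} now entails
\[
\cyc\xi_f\bullet\bigl(\xi_{\{g,h\}}+\theta[V_g,V_h]\bigr)
=-\tfrac32t+3t=\tfrac32t .
\]
Consequently \eqref{dsigma} reads
$d\sigma(V_f,V_g,V_h)=\frac34t-\cyc\{f,\{g,h\}\}$.
By \eqref{cartan} and \eqref{V}, $(\Phi^*\lambda)(V_f,V_g,V_h)=\frac12t$.
Subtracting, we arrive at \eqref{defectid}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Proposition~\ref{inversion} provides the bijection. The two components of
\eqref{char1} are the momentum property for $P$ and \eqref{dual}. The two
components of \eqref{char2} are the momentum property \eqref{moms} for $\sigma$
and the transpose of \eqref{dual}. These identities determine $P^\sharp$ and
$\sigma^\flat$, respectively, because $(d\Phi)^*+\sigma^\flat$ and $a+P^\sharp$
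are epimorphisms. This proves (1) and (2).

Since $Q^*$ is an isomorphism, the vector fields $V_f$ span $\TT M$. Hence
$d\sigma=\Phi^*\lambda$ if and only if the left-hand side of \eqref{defectid}
vanishes for all $f,g,h$. The vanishing of the right-hand side for all $f,g,h$
is the quasi Jacobi identity \eqref{qJ}. This proves (3). \qed

\section{Scholium}\label{schol}

\subsection{}
The proof in \cite{AKSM} reduces the claim to the correspondence between
symplectic forms and non-degenerate Poisson structures. As
\cite[Subsection 9.1]{Hue} points out, that reduction is not available for a
general group. The proof in \cite[Subsection 7.2]{Hue} involves the twisted
Courant bracket, the Cartan--Dirac structure together with a Lagrangian
complement, and forward and backward images under strong Dirac morphisms.
It also imports two equivalence theorems, one for $2$-forms
\cite[Theorem 7.6]{BCWZ}, \cite[Theorem 5.2]{ABM} and one for bivector fields
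\cite[Theorem 3.16]{BC05}, \cite[Theorem 5.22]{ABM}. The approach through
morphisms of Manin pairs \cite{BIS} explains such equivalences conceptually and
covers more general targets, but it presupposes the theory of Courant
algebroids and Lie quasi-bialgebroids. In the non-commutative setting of
\cite{VdB}, the integrability conditions are compared by what the author calls
a brute force computation. In the present argument, the construction of the
dual tensor, its skew-symmetry, its invariance, and its momentum property all
result from inverting one morphism, and the comparison of the integrability
conditions is the single identity \eqref{defectid}.

\subsection{}
The closest antecedents are \cite{LS11} and \cite{Sev}. In \cite{LS11}, the
morphism $Q$ is the anchor of a Lie algebroid structure on $\TT^*M$, and a
remark there identifies this Lie algebroid, in the presence of a momentum
mapping, with the Dirac structure of \cite{BC05}. The paper \cite{Sev} uses the
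tensor underlying $Q$ systematically. In its Section~2, the inverse of that
tensor appears as a pairing that generalizes the symplectic form on the leaves
of a Poisson manifold. Thus neither $Q$ nor the idea of inverting it originates
here. The device of inverting the sum of a metric and a $2$-form and splitting
the result into its symmetric and skew parts is also familiar from open string
theory \cite[Section 2]{SW}. Finally, for the trivial group, the proof of
Proposition~\ref{defect} ends with \eqref{dsigma} and is the textbook proof
that a non-degenerate $2$-form is closed if and only if its bracket satisfies
the Jacobi identity.

\end{document}
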